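# A Short Proof of the Characterization of Step-Dependent Sequential Scoring Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many approval-based committee (ABC) voting rules fill their seats one at a time, always taking a candidate with the best marginal score. Dong and Lederer (2023) showed that the step-dependent sequential scoring rules are exactly the ABC voting rules that satisfy anonymity, neutrality, continuity, non-imposition, and consistent committee monotonicity. We give a short, self-contained proof of this theorem. It proceeds by induction on the committee size and uses the scores found for earlier rounds to isolate the next round. The weights of that round are then obtained from a single cone of approval margins. We need neither a completion of the generator function nor an extension of the rule to rational profiles. The only external tools are two textbook facts on convex cones.

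## 1 Introduction

A club that elects its board and a jury that draws up a shortlist face the same task: they must turn individual opinions into a set of candidates of a given size. If the opinions are approval ballots, the methods for this task are called *approval-based committee (ABC) voting rules* [6]. Several of the best-known ones, including sequential proportional approval voting, build the committee greedily.

Dong and Lederer [4] explained this greedy form axiomatically. They call a rule *proper* if it is anonymous, neutral, continuous, and non-imposing. They call it *consistently committee monotone* if it adds candidates one by one in a way that respects the merging of electorates. Their main theorem states that the two properties together characterize the step-dependent sequential scoring rules, and their axiomatization of sequential Thiele rules rests on it. The proof is long: it passes through ten lemmas and three propositions. The aim of this paper is a proof that can be read in one sitting.

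**Our Contribution.** We prove both directions of the theorem under the original definitions and for every number of candidates (Theorem 1). Three changes make the proof short.

1. *We use induction on the number of rounds.* When we analyze round $k+1$, the first $k$ rounds are already given by scores. Explicit profiles can therefore force any outcome of these rounds (Proposition 1). The easy direction of the theorem needs this fact anyway, so it serves both directions.
2. *We compare only two candidates.* One symmetrization shows that two candidates with equally many supporters of every type are chosen together or not at all (Lemma 3).
3. *We separate only once.* The approval margins of a chosen candidate over a rival generate a cone that is not the whole space. The normal vector of a half-space containing this cone is already the weight vector that we seek (Proposition 2).

The following table compares the two proofs.

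| Task | In [4] | Here |
|---|---|---|
| Continuity and non-imposition of the scoring rules | Lemma 9 | Lemma 1, Proposition 1 |
| Isolating one round | Construct a complete and proper generator function (Lemmas 1–4, Proposition 3) | Reuse Proposition 1 (Lemma 2) |
| Passing to approval counts | Classify rules with a fixed ballot size, then show that a count matrix determines the outcome (Lemmas 5–7) | One orbit count (Lemma 3) |
| Finding the weights | Extend to rational matrices, separate winning regions, prove the hyperplanes unique (Lemma 8, Proposition 4) | One half-space (Proposition 2) |
| Non-degeneracy of the counting function | Lemma 10 | The normal vector is non-zero |

**Related Work.** The closest work is [4], which contains the only earlier proof of the theorem that we know. We use none of its results, but we take over several of its ideas:

- counting supporters by type;
- padding a profile with a large symmetric electorate;
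- the arguments for Lemma 1 and Proposition 1, which follow its Lemma 9;
- the symmetrization in Lemma 3, which extends the first step of its Lemma 5 from a single ballot type to arbitrary profiles;
- the treatment of ties in Proposition 2, which adapts Step 5 of its Proposition 4.

The idea of deriving scores from consistency by convex separation goes back to Young [12]. Myerson [8] and Pivato [9] generalized Young's theorem to abstract ballots. Their results could replace part of the argument in [4]. However, one would first have to construct an everywhere defined single-winner rule, and the convex geometry would only move into the citation.

Later characterizations of Thiele rules [5] and of sequential rules for rank aggregation [7] also extend the rule to rational vectors and separate its winning regions. The latter paper combines this with an induction on the set of candidates. For single-winner elections, weighting approval ballots by their size is studied in [1, 2], and Brandl and Peters [3] give simple consistency-based proofs for approval voting itself.

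## 2 The Model

We work in the model of [4]. Let $\mathcal C$ be a set of $m\ge 1$ candidates. A *ballot* is a non-empty subset of $\mathcal C$. A *profile* $A$ assigns a ballot $A_i$ to each voter $i$ in a finite, non-empty set $N_A\subseteq\mathbb N$. Two profiles are *disjoint* if they share no voter, in which case $A+B$ denotes their union.

A *copy* of $A$ is a profile in which every ballot occurs as often as in $A$, and $jA$ is a sum of $j$ disjoint copies of $A$. Newly introduced copies are always placed on unused voters, so that all sums are defined. For a permutation $\tau$ of $\mathcal C$, the profile $\tau(A)$ has the ballots $\tau(A_i)$.

A *committee* is a set $W\subseteq\mathcal C$, and we write $W^c=W\cup\{c\}$ for $c\notin W$. An *ABC voting rule* $f$ maps each profile $A$ and each $k\in\{0,\dots,m\}$ to a non-empty set $f(A,k)$ of committees of size $k$. In particular, $f(A,0)=\{\emptyset\}$ and $f(A,m)=\{\mathcal C\}$. The rule is *proper* if it has the following four properties.

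- *Anonymity:* renaming the voters does not change the outcome. Equivalently, $f(A,k)=f(A',k)$ whenever $A'$ is a copy of $A$.
- *Neutrality:* $f(\tau(A),k)=\{\tau(W)\colon W\in f(A,k)\}$ for every permutation $\tau$ of $\mathcal C$.
- *Continuity:* if $A$ and $B$ are disjoint and $|f(A,k)|=1$, then $f(jA+B,k)=f(A,k)$ for some $j\ge 1$.
- *Non-imposition:* every committee $W$ satisfies $f(A,|W|)=\{W\}$ for some profile $A$.

### 2.1 Consistent Committee Monotonicity

A *generator function* $g$ assigns a possibly empty set $g(A,W)\subseteq\mathcal C\setminus W$ to each profile $A$ and committee $W\neq\mathcal C$. It *generates* $f$ if, for all $A$ and $k<m$, the set $g(A,W)$ is non-empty for each $W\in f(A,k)$ and

$$f(A,k+1)=\{W^c\colon W\in f(A,k),\ c\in g(A,W)\}.$$

**Definition 1.** A generator function $g$ is *consistent* if

$$g(A+B,W)=g(A,W)\cap g(B,W)$$

whenever $A$ and $B$ are disjoint and both sides are non-empty. A rule is *consistently committee monotone* if some consistent generator function generates it.

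Note that $g$ itself is not assumed to be anonymous, neutral, or non-empty everywhere.

### 2.2 Step-Dependent Sequential Scoring Rules

A *step-dependent counting function* is a map $h\colon\{0,\dots,m\}\times\{1,\dots,m\}^2\to\mathbb R$ that is non-degenerate in the following sense: for each $y\in\{1,\dots,m-1\}$, we have $h(x,y,z)\ne h(x-1,y,z)$ for some $x\in\{1,\dots,y\}$ and $z\in\{x,\dots,m-1-(y-x)\}$. Its *step-dependent sequential scoring rule* is generated by the function that maps $(A,W)$ to the candidates $c\notin W$ maximizing

$$s_h(A,W^c)=\sum_{i\in N_A}h(|A_i\cap W^c|,\,|W^c|,\,|A_i|).$$

We restate this definition in terms of weights. Let $W$ be a committee of size $k\le m-2$. The *$W$-type* of a ballot $S$ is the pair $(|S\cap W|,|S|)$. A ballot contains some but not all of the candidates outside $W$ exactly when its type lies in

$$T_k=\{(x,z)\in\mathbb Z^2\colon 0\le x\le k,\ 1\le z-x\le m-k-1\}.$$

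For $c\notin W$, let $n(A,W,c)\in\mathbb Z^{T_k}$ be the vector that counts, for each type in $T_k$, the voters of that type who approve $c$. Given $w\in\mathbb R^{T_k}$, we call $w\cdot n(A,W,c)$ the *score* of $c$. We write $\mathit{AV}_w(A,W)$ for the set of candidates outside $W$ with maximal score.

**Definition 2.** Let $0\le k\le m-1$. A rule $f$ is *$k$-weighted* if there are non-zero vectors $w_\ell\in\mathbb R^{T_\ell}$, for $0\le\ell<k$, such that for all $A$ and $\ell<k$,

$$f(A,\ell+1)=\{W^c\colon W\in f(A,\ell),\ c\in \mathit{AV}_{w_\ell}(A,W)\}.$$

Every rule is $0$-weighted, and a $k$-weighted rule is $\ell$-weighted for all $\ell\le k$. Moreover, *the step-dependent sequential scoring rules are exactly the $(m-1)$-weighted rules.* To see this, associate with any map $h$ the vectors

$$w_k(x,z)=h(x+1,k+1,z)-h(x,k+1,z),\qquad (x,z)\in T_k,\quad k\le m-2.$$

For $|W|=k$, the difference $s_h(A,W^c)-w_k\cdot n(A,W,c)$ does not depend on $c$, since a voter whose type is not in $T_k$ approves all or none of the candidates outside $W$. Hence both scores have the same maximizers. Non-degeneracy of $h$ says precisely that $w_0,\dots,w_{m-2}$ are non-zero, and the last round involves no choice. Finally, any vectors $w_0,\dots,w_{m-2}$ arise in this way: take $h(x,y,z)=\sum_{x'<x}w_{y-1}(x',z)$, with undefined entries read as $0$.

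## 3 Characterization of Step-Dependent Sequential Scoring Rules

We first show how to force the outcome of a $k$-weighted rule. We then use this to prove that the axioms make a $k$-weighted rule $(k+1)$-weighted, from which the theorem follows. We rely on two standard facts.

- **(F1)** A convex cone in $\mathbb R^d$ other than $\mathbb R^d$ is contained in $\{v\colon w\cdot v\ge0\}$ for some $w\ne0$. The cone need not be closed [10, Corollary 11.7.3].
- **(F2)** A non-negative linear combination of vectors in $\mathbb R^d$ is also a non-negative linear combination of a linearly independent subset of them. This is Carathéodory's theorem for cones [11, Corollary 7.1i].

### 3.1 Forcing a Committee

Call a profile $Z$ *$W$-symmetric* if $\tau(Z)$ is a copy of $Z$ for every permutation $\tau$ that fixes each member of $W$. In such a profile, $n(Z,W,c)$ is the same for all $c\notin W$.

**Lemma 1.** *Let $|W|=k\le m-2$, let $c\notin W$, and let $w\in\mathbb R^{T_k}$ be non-zero. There is a $W^c$-symmetric profile $B$ with $\mathit{AV}_w(B,W)=\{c\}$.*

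*Proof.* Pick $t\in T_k$ with $w(t)\ne0$. If $w(t)>0$, let $B$ consist of all ballots of $W$-type $t$ that contain $c$, each cast once. If $w(t)<0$, use those that omit $c$ instead. Both profiles are $W^c$-symmetric.

Let $d\notin W^c$. By the definition of $T_k$, some ballot of type $t$ contains $c$ but not $d$, and another contains $d$ but not $c$. So $d$ has fewer supporters than $c$ in the first case and more in the second. Either way, $d$ has a lower score than $c$. ∎

**Proposition 1.** *Let $f$ be $k$-weighted and let $|W|=k$.*

1. *If $f(A,k)=\{W\}$ and $B$ is any profile, then $f(jA+B,k)=\{W\}$ for all sufficiently large $j$.*
2. *There is a $W$-symmetric profile $Z$ with $f(Z,k)=\{W\}$.*

*Proof.* (1) Scores are additive, so a strict inequality between two scores in $A$ also holds in $jA+B$ for large $j$. There are finitely many committees and candidates. Hence, for all large $j$,

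$$\mathit{AV}_{w_{|U|}}(jA+B,U)\subseteq \mathit{AV}_{w_{|U|}}(A,U)\quad\text{for all } U \text{ with } |U|<k.$$

Induction on $\ell$ gives $f(jA+B,\ell)\subseteq f(A,\ell)$ for $\ell\le k$. The claim follows because $f(jA+B,k)$ is non-empty.

(2) We use induction on $k$. For $k=0$, take one voter who approves everybody. For $k\geq 1$, write $W=U^c$ and let $Z'$ be a $U$-symmetric profile with $f(Z',k-1)=\{U\}$. Lemma 1 gives a $W$-symmetric profile $B$ with $\mathit{AV}_{w_{k-1}}(B,U)=\{c\}$.

The profile $Z=jZ'+B$ is $W$-symmetric, and $f(Z,k-1)=\{U\}$ for large $j$ by (1). All candidates outside $U$ have the same score in $Z'$, so $\mathit{AV}_{w_{k-1}}(Z,U)=\{c\}$. Thus $f(Z,k)=\{W\}$. ∎

### 3.2 The Next Round

*Throughout this subsection, $f$ is proper, is generated by a consistent generator function $g$, and is $k$-weighted for some $k\le m-2$. The letter $W$ denotes a committee of size $k$.*

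For $X\subseteq\mathcal C\setminus W$, we say that a profile $A$ *selects $X$ after $W$* if $f(A,k)=\{W\}$ and $g(A,W)=X$. This is equivalent to

$$f(A,k)=\{W\}\quad\text{and}\quad f(A,k+1)=\{W^x\colon x\in X\}.$$

The second formulation mentions only $f$, so anonymity and neutrality yield:

$$\text{If $A$ selects $X$ after $W$, every copy of $\tau(A)$ selects $\tau(X)$ after $\tau(W)$.}\tag{$*$}$$

For $a,b\notin W$, we call $\Delta_{ab}(A)=n(A,W,a)-n(A,W,b)$ the *margin* of $a$ over $b$. The committee $W$ will be clear from the context.

**Lemma 2.** *Let $A^1,\dots,A^r$ be pairwise disjoint profiles such that $X=\bigcap_{s=1}^r g(A^s,W)$ is non-empty. There is a $W$-symmetric profile $Z$ such that $Z+A^1+\dots+A^r$ selects $X$ after $W$.*

*Proof.* By Proposition 1(2), there is a $W$-symmetric profile $Z'$ with $f(Z',k)=\{W\}$. Put $Z=jZ'$ and $B^s=Z+A^1+\dots+A^s$ for $0\le s\le r$. For large $j$, we have $f(B^s,k)=\{W\}$ for every $s$. For $s=0$ this holds because all scores are merely multiplied by $j$, and for $s\ge1$ it is Proposition 1(1). In particular, every set $g(B^s,W)$ is non-empty.

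By $(*)$, the set $g(Z,W)$ is invariant under all permutations of $\mathcal C\setminus W$, so it equals $\mathcal C\setminus W$. Consistency now gives, for $s=1,\dots,r$ in turn,

$$g(B^s,W)=g(B^{s-1},W)\cap g(A^s,W),$$

since the right-hand side contains $X$ and is thus non-empty. Hence $g(B^r,W)=X$. ∎

We call the profile $Z+A^1+\dots+A^r$ a *merger* of $A^1,\dots,A^r$. All margins in $Z$ are zero, so each margin in a merger is the sum of the corresponding margins in $A^1,\dots,A^r$.

**Lemma 3.** *Let $A$ select $X$ after $W$, let $a\in X$, and let $b\notin W^a$. If $\Delta_{ab}(A)=0$, then $b\in X$.*

*Proof.* Let $H$ be the group of permutations $\tau$ with $\tau(W)=W$, $\tau(a)=a$, and $\tau(b)=b$. Take disjoint copies of the profiles $\tau(A)$ for $\tau\in H$, and let $A^*$ be their sum. By $(*)$ and Lemma 2, a merger $Z+A^*$ of these copies selects $Y=\bigcap_{\tau\in H}\tau(X)$ after $W$, and $a\in Y\subseteq X$.

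Let $\sigma$ swap $a$ and $b$. We claim that $\sigma(A^*)$ is a copy of $A^*$. Ballots containing both or neither of $a,b$ are fixed by $\sigma$, and all other ballots have a type in $T_k$. For $t\in T_k$, let $O_t$ be the set of ballots of type $t$ that contain $a$ but not $b$.

The group $H$ permutes $W$ and $\mathcal C\setminus(W\cup\{a,b\})$ arbitrarily, so $O_t$ and $\sigma(O_t)$ are $H$-orbits, and they have the same size. Since $\Delta_{ab}(A)=0$, equally many voters of $A$ cast ballots in these two orbits. In $A^*$, both numbers are multiplied by $|H|$, and all ballots within one orbit occur equally often. Thus $S$ and $\sigma(S)$ occur equally often in $A^*$ for each $S\in O_t$, which proves the claim.

As $Z$ is $W$-symmetric, $\sigma(Z+A^*)$ is a copy of $Z+A^*$. Now $(*)$ gives $\sigma(Y)=Y$, so $b\in Y\subseteq X$. ∎

**Proposition 2.** *There is a non-zero $w\in\mathbb R^{T_k}$ such that $X=\mathit{AV}_w(A,W)$ whenever a profile $A$ selects a set $X$ after a committee $W$ of size $k$.*

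*Proof.* By non-imposition, some profile $P$ has $|f(P,k+1)|=1$. Fix $W\in f(P,k)$. Then $g(P,W)$ is a singleton $\{a\}$, so Lemma 2 with $r=1$ gives a profile $A^0$ that selects $\{a\}$ after $W$. Since $k\le m-2$, we can also fix a candidate $b\notin W^a$.

It suffices to find $w$ for this $W$. The same vector then works for all committees of size $k$, by $(*)$ and the identity $n(\tau(A),\tau(W),\tau(c))=n(A,W,c)$. Below, "selects" always means "selects after $W$".

**Step 1: There is $w\ne0$ such that $X\subseteq \mathit{AV}_w(A,W)$ whenever $A$ selects $X$.**

Consider the set of integer vectors

$$D=\{\Delta_{ab}(A)\colon A\text{ selects a set containing }a\},$$

and let $K$ be the cone of its finite non-negative linear combinations. We claim that $-\Delta_{ab}(A^0)\notin K$.

Otherwise, by (F2), this integer vector is a non-negative combination of linearly independent members of $D$. The coefficients are the unique solution of a linear system with integer entries, so they are rational. Clearing denominators gives

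$$q\,\Delta_{ab}(A^0)+\Delta_{ab}(A^1)+\dots+\Delta_{ab}(A^r)=0$$

for integers $q\ge1$ and $r\geq 0$ and profiles $A^1,\dots,A^r$, not necessarily distinct, that select sets containing $a$. Merge $q$ copies of $A^0$ and one copy of each of $A^1,\dots,A^r$. The merger selects $\{a\}$, but its margin of $a$ over $b$ is zero. This contradicts Lemma 3 and proves the claim.

By (F1), there is $w\ne0$ with $w\cdot v\ge0$ for all $v\in D$. Now let $A$ select $X$, let $x\in X$, and let $y\notin W^x$. Choose $\tau$ with $\tau(W)=W$, $\tau(x)=a$, and $\tau(y)=b$. By $(*)$, we have $\Delta_{xy}(A)=\Delta_{ab}(\tau(A))\in D$. So the score of $x$ is at least that of $y$, as required.

**Step 2: For this $w$, we have $X=\mathit{AV}_w(A,W)$ whenever $A$ selects $X$.**

Let $M=\mathit{AV}_w(A,W)$ and $x\in X$, and suppose that there is $y\in M\setminus X$. For $c\in M\setminus\{x\}$, let $\sigma_c$ swap $y$ and $c$, with $\sigma_y$ the identity. Since $X\subseteq M\setminus\{y\}$, we have

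$$x\in\sigma_c(X)\subseteq M\setminus\{c\}.$$

Moreover, $w\cdot\Delta_{xy}(\sigma_c(A))=w\cdot\Delta_{xc}(A)=0$, because $x$ and $c$ both lie in $M$. Hence a merger $A'$ of copies of the profiles $\sigma_c(A)$ selects $\{x\}$ and satisfies $w\cdot\Delta_{xy}(A')=0$.

By Lemma 1, there is a profile $B$ with $w\cdot\Delta_{xy}(B)<0$. By Proposition 1(1), there is $j_0$ such that $f(jA'+B,k)=\{W\}$ for all $j\ge j_0$. Continuity, applied to $A'$ and $j_0A'+B$, gives some $j>j_0$ with $f(jA'+B,k+1)=\{W^x\}$. Thus $jA'+B$ selects $\{x\}$, although $y$ has a higher score than $x$ in this profile. This contradicts Step 1. ∎

### 3.3 The Main Theorem

**Theorem 1** (Dong and Lederer [4]). *The step-dependent sequential scoring rules are exactly the ABC voting rules that are proper and consistently committee monotone.*

*Proof.* Let $f$ be a step-dependent sequential scoring rule. Anonymity and neutrality are immediate from the form of $s_h$. Since $f$ is $k$-weighted for every $k\le m-1$, Proposition 1 gives continuity and non-imposition for these sizes, and both are trivial for size $m$. Finally, $s_h(A+B,\cdot)=s_h(A,\cdot)+s_h(B,\cdot)$. If two functions have a common maximizer, the maximizers of their sum are exactly their common maximizers. So the generator function that defines $f$ is consistent.

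Conversely, let $f$ be proper and generated by a consistent generator function $g$. We show by induction that $f$ is $k$-weighted for all $k\le m-1$. The case $k=0$ is vacuous.

Suppose that $f$ is $k$-weighted with $k\le m-2$, and let $w_k$ be the vector from Proposition 2. Take any profile $A$ and any $W\in f(A,k)$. Then $g(A,W)\neq\emptyset$, so Lemma 2 gives a $W$-symmetric profile $Z$ such that $Z+A$ selects $g(A,W)$ after $W$. Therefore

$$g(A,W)=\mathit{AV}_{w_k}(Z+A,W)=\mathit{AV}_{w_k}(A,W).$$

Since $g$ generates $f$, the rule is $(k+1)$-weighted. By induction it is $(m-1)$-weighted, and hence a step-dependent sequential scoring rule. ∎

**Remark 1.** In the converse direction, three of the axioms are each invoked at a single place: consistency in Lemma 2, non-imposition in the choice of $A^0$, and continuity in Step 2 of Proposition 2. Anonymity and neutrality enter through $(*)$.

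**Remark 2.** Dong and Lederer obtain their characterizations of step-dependent sequential Thiele rules and of sequential Thiele rules by combining Theorem 1 with parts (2) and (3) of their Proposition 2. We have not reproved those refinements.

## 4 Conclusion

We have given a short proof that properness and consistent committee monotonicity characterize the step-dependent sequential scoring rules. Treating the rounds in order lets the earlier scores do the work of completing the generator function. Working with the margins between two candidates then reduces the geometry to one half-space. It would be interesting to see whether the same two steps give short characterizations of other rules that proceed in rounds, such as the reverse sequential Thiele rules.
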